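\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sw}{\mathsf{w}}
\numberwithin{equation}{section}

\begin{document}
\title{Plancherel-Rotach formulae for average characteristic polynomials of arbitrary Hermitian polynomials in Ginibre random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

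\paragraph{Abstract} We determine the strong asymptotics of the average characteristic polynomial of any Hermitian noncommutative polynomial in rectangular Ginibre matrices and their adjoints, at all but finitely many points of the complex plane. For a non-composite polynomial the result is a cosine formula with error \(O(1/n)\) on the region of zeros, together with Airy and Pearcey formulae at regular edges and cusps. For a composite polynomial it is a finite sum of oscillating terms. The proofs rest on a saddle point analysis over a unitary group of fixed size, and they extend to non-Gaussian complex entries. For products with repeated factors the formula is elementary in the trigonometric coordinate of the Fuss-Catalan distribution.

\section{Introduction}

The squared singular values of a product \(Y=X_r\cdots X_1\) of independent Ginibre matrices form an exactly solvable model, and the average characteristic polynomial of \(Y^*Y\) is hypergeometric of type \({}_1F_r\) (see \cite{AIK}, \cite{KZ}). For dimensions that differ by fixed integers, Neuschel \cite{N} proved a Plancherel-Rotach formula for it: inside the support of the Fuss-Catalan distribution, the normalized polynomial is a cosine up to an error \(o(1)\). Later work treats products with a truncated unitary factor \cite{NS}, the sine and Airy limits of the correlation kernel \cite{LWZ}, and the zero distribution of wider classes of hypergeometric polynomials \cite{MMP}. These results start from explicit formulae that come from the independence of the factors. They do not cover \(Y=X^2\) or \(Y=X_1X_2+X_2X_1\). Here we extend the formula of \cite{N} to every Hermitian polynomial in Ginibre matrices.

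Fix finitely many \emph{types} \(a=0,1,2,\ldots\) and numbers \(\theta_a>0\), and consider dimensions
\[n_a=\theta_an+\nu_a,\qquad \theta_0=1,\quad \nu_0=0,\]
where the \(\nu_a\) stay bounded as \(n\to\infty\). Let \(X_j\), \(1\le j\le d\), be matrices of size \(n_{a_j}\times n_{b_j}\) whose entries are independent centered complex Gaussians of variance \(1/n\). Let \(\cR\) be the free algebra over \(\C\) in the \(2d\) letters \(\sx_j,\sx_j^*\). We say that \(\sx_j\) leads from \(b_j\) to \(a_j\) and that \(\sx_j^*\) leads back. A \emph{path} is a word whose letters, read from right to left, fit together. A nonconstant \(p=p^*\in\cR\) is \emph{admissible} if it is a linear combination of \(1\) and of paths from \(0\) to \(0\). This only says that \(p(X)\) is a well-formed Hermitian \(n\times n\) matrix. Throughout, \(p\) is admissible and
\[P_n(z)=\E\det\big(z-p(X)\big).\]
The mean eigenvalue distribution of \(p(X)\) converges to a measure \(\mu\) with compact support \(S\).

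We call \(x\in\mathbb R\) \emph{regular} if \(x-p\) is irreducible in \(\cR\), where we also require \(x\ne p(0)\) unless all \(\theta_a=1\). The polynomial \(p\) is \emph{composite} if \(p=f(q)\) with \(q\in\cR\) and a one-variable polynomial \(f\) of degree at least two. If \(p\) is not composite, then all but finitely many points of \(S\) are \emph{bulk points}, that is, regular points near which \(\mu\) has a positive analytic density. Our main result, Theorem \ref{PRA}, shows that at every bulk point
\begin{equation}\label{PR}
P_n(x)=2|D(x)|\exp\Big\{n\int\log|x-t|\,d\mu(t)\Big\}\Big\{\cos\big(\pi n\,\mu((x,\infty))+\arg D(x)\big)+O(1/n)\Big\}.
\end{equation}
The function \(D\) is analytic and zero-free, and it is given by the finite determinants in (\ref{DefD}). The same theorem covers \(\C\setminus S\) and averages of products of characteristic polynomials. From it we obtain the composite case in Theorem \ref{Comp}. The remaining regular points of \(S\) lead to Airy and Pearcey formulae (Theorem \ref{Edge}), and non-Gaussian entries contribute one explicit factor (Theorem \ref{Univ}). Theorem \ref{Zeros} locates the zeros in the bulk up to \(O(n^{-2})\).

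In Theorem \ref{Words} we evaluate (\ref{PR}) for \(p=Y^*Y\), where \(Y\) is a product of \(r\) factors that may be repeated. With the coordinates of \cite{N},
\begin{equation}\label{Coord}
x=\frac{(\sin(r+1)\varphi)^{r+1}}{\sin\varphi\,(\sin r\varphi)^r},\qquad w=\frac{\sin(r+1)\varphi}{\sin r\varphi}\,e^{i\varphi},\qquad 0<\varphi<\frac{\pi}{r+1},
\end{equation}
the result is
\begin{equation}\label{PRW}
P_n(x)=2|D_Y|\Big(\frac{\sin r\varphi}{\sin\varphi}\Big)^ne^{nr(\Re w-1)}\Big\{\cos\big(n(r\Im w-(r+1)\varphi)+\arg D_Y\big)+O(1/n)\Big\}.
\end{equation}
Independent factors give back the theorem of \cite{N}, while for a power \(Y=X^r\) we find
\[D_Y=w^{-r^2/2}(r+1-rw)^{-1/2}\prod_{\ell=1}^{r-1}(\ell+1-\ell w)^{-1}.\]
The polynomial \(p\) is always fixed. We do not treat real entries, nor the finitely many exceptional points, at which (\ref{PR}) can fail (Remark \ref{Fail}).

Several of our tools are known. Linearization entered random matrix theory in \cite{HT}. Minimal linearizations and their Dyson equation were used for local laws in \cite{EKN}, and bulk universality for polynomials in Wigner matrices is the subject of the recent preprint \cite{Bulk}. These works concern the eigenvalues, whereas \(P_n(x)\) is the mean of a determinant that changes sign. Our integral representation is a form of bosonization (see \cite{LSZ}). The balanced polar decomposition of a solution of the Dyson equation, the alternative between edges and cusps, and the quantization of the mass of spectral bands come from \cite{AjEK}, \cite{AlEK}. The shape analysis there assumes a flatness condition that linearizations generally violate, so we prove what we need about \(\mu\), without claiming novelty for it. The central point of this paper is that the balanced decomposition provides a global contour of descent (Lemma \ref{Ineq}), and that irreducibility of \(x-p\) leaves exactly two maxima on this contour in the bulk (Lemma \ref{Rigid}).

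\section{Auxiliary Results}

We begin with two quoted results. The first is the multivariate saddle point method with a parameter (see \cite{F}).

\begin{theorem}\label{MSP} Let \(\phi(H,z)\) be holomorphic near \((0,z_0)\in\C^K\times\C^m\). Suppose that \(0\) is a critical point of \(\phi(\cdot,z_0)\) at which \(\Re\Hess\phi\) is negative definite, and let \(H(z)\) be the nearby critical point of \(\phi(\cdot,z)\). Let \(q_n\) be holomorphic and uniformly bounded near \(0\). Then for small \(\epsilon>0\), uniformly for \(z\) near \(z_0\),
\[\Big(\frac n{2\pi}\Big)^{K/2}\int\limits_{[-\epsilon,\epsilon]^K}e^{n\phi(H,z)}q_n(H)\,dH=e^{n\phi(H(z),z)}\Big\{\frac{q_n(H(z))}{\sqrt{\det(-\Hess\phi(H(z),z))}}+O(1/n)\Big\}.\]
The root is the product of the principal square roots of the eigenvalues.
\end{theorem}

A \emph{pencil} is an expression \(L=A-\sum_\xi B_\xi\xi\) with \(k\times k\) coefficients, where \(\xi\) runs over the letters. For a subspace \(\cV\subset\C^k\) put \(L\cV=A\cV+\sum B_\xi\cV\). The pencil is \emph{indecomposable} if \(\dim L\cV>\dim\cV\) for all \(\cV\ne0,\C^k\). In the next theorem, (a) and (b) can be found in \cite[Section 2]{HKV}, where (b) is deduced from \cite[Theorem 5.8.8]{Cohn}. Part (c) is due to Vol\v{c}i\v{c} \cite{V} and part (d) to Bergman \cite{B}.

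\begin{theorem}\label{Alg} Let \(f\in\cR\) be nonconstant.
\begin{enumerate}
\item[(a)] For all large \(N\), some substitution of \(N\times N\) matrices for the \(2d\) letters makes \(f\) invertible.
\item[(b)] Let \(L\) be a pencil whose coefficients \(B_\xi\) have no common kernel and have ranges spanning \(\C^k\). Suppose that \(TLT'=f\oplus I\) with \(T,T'\) invertible over \(\cR\). If \(f\) is irreducible, then \(L\) is indecomposable.
\item[(c)] If \(f\) is not composite, then \(z-f\) is irreducible for all but finitely many \(z\in\C\).
\item[(d)] The centralizer of \(f\) in \(\cR\) equals \(\C[q]\) for some \(q\in\cR\).
\end{enumerate}
\end{theorem}

We now attach a pencil to \(p\). Let \(\Lambda\) be the linear functional that assigns to each word its coefficient in \(p\), and let \(\cR_+\) be the span of the nonempty words. The radical \(\mathcal N\) of the Hermitian form \(\Lambda(h^*h')\) on \(\cR_+\) is a left ideal. It contains all long words and all words that are not paths starting at \(0\). Paths with different end points are orthogonal. Hence \(\cR_+/\mathcal N\) has a finite basis \(h_1,\ldots,h_{k-1}\) in which each \(h_\alpha\) is a combination of paths from \(0\) to a single type, called the type of \(\alpha\). We add \(h_0=1\), of type \(0\), and write \(\e\in\C^k\) for the corresponding unit vector. Put
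\begin{gather*}
J'=\big(\Lambda(h_\alpha^*h_\beta)\big)_{\alpha,\beta\ge1},\qquad J=1\oplus J',\qquad A_z=(z-p(0))\oplus J',\\
B_\xi=\big(\Lambda(h_\alpha^*\xi h_\beta)\big)_{\alpha,\beta\ge0},\qquad L_z=A_z-\sum_\xi B_\xi\xi .
\end{gather*}
The types split \(\C^k\) into subspaces \(\C^{k_a}\). Let \(\cA\) be the algebra of block diagonal matrices \(V=\bigoplus V_a\). The pencil \(L_z\) is \emph{typed}: its constant coefficient lies in \(\cA\), we have \(B_{\xi^*}=B_\xi^*\), and \(B_\xi\) is supported in the block \((a,b)\) if \(\xi\) leads from \(b\) to \(a\). A typed pencil defines a square matrix \(L(X)\) on \(\bigoplus\C^{k_a}\otimes\C^{n_a}\). We abbreviate \(B_j=B_{\sx_j}\).

\begin{lemma}\label{Lin} Let \(L'\) be \(L_z\) without row and column \(0\).
\begin{enumerate}
\item[(i)] We have \(L'=J'(I-\sum N_\xi\xi)\) with jointly nilpotent \(N_\xi\). There is a column \(v\in\cR^k\) with linearly independent entries and \(v_0=1\) such that
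\begin{gather}
\det L_z(X)=\det(z-p(X))\prod_a(\det J_a)^{n_a},\label{Det}\\
L_z^{-1}=v(z-p)^{-1}v^*+(0\oplus L'^{-1})\label{Inv}
\end{gather}
hold, the latter in every evaluation in which \(z-p\) is invertible.
\item[(ii)] If \(z-p\) is irreducible, then \(L_z\) is indecomposable.
\item[(iii)] Let \(R,R'\) be constant matrices with \(RL_z=L_{z'}R'\). If \(R\e=0\) or \(\e^*R'=0\), then \(R=R'=0\). If \(z-p\) and \(z'-p\) are irreducible, then \(R=R'=\lambda I\), where \(\lambda=0\) unless \(z=z'\).
\end{enumerate}
\end{lemma}

\begin{proof} (i) The matrix \(N_\xi\) describes left multiplication by \(\xi\) on \(\cR_+/\mathcal N\), so long products of these matrices vanish. For \(\alpha\ge1\) put \(v_\alpha=\sum_\sw[\sw]_\alpha\sw\), where \([\sw]_\alpha\) is the \(h_\alpha\)-coordinate of the class of the nonempty word \(\sw\). The \(v_\alpha\) are independent because these classes span. Comparing coefficients gives
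\begin{equation}\label{Lv}L_zv=\e\,(z-p).\end{equation}
Let \(T\) be the identity matrix with column \(0\) replaced by \(v\). By (\ref{Lv}) and \(L_z^*=L_{\bar z}\) we have \(T^*L_zT=(z-p)\oplus L'\), which yields (\ref{Det}) and (\ref{Inv}).

(ii) Suppose that \(B_\xi c=0\) for all \(\xi\), and put \(h=\sum c_\alpha h_\alpha\). Then \(\Lambda(\sw h)=0\) for all nonempty words \(\sw\). A longest word of \(p\) gives \(c_0=0\). Hence \(h\in\mathcal N\) and \(c=0\). By taking adjoints, the ranges of the \(B_\xi\) span \(\C^k\). So Theorem \ref{Alg}(b) applies.

(iii) If \(R\e=0\), then \(L_{z'}R'v=0\) by (\ref{Lv}). As \(\cR\) has no zero divisors, the factorization in (i) shows that \(L_{z'}\) is injective on \(\cR^k\). Thus \(R'v=0\), so \(R'=0\). Then \(RB_\xi=0\) for all \(\xi\), so \(R=0\). The case \(\e^*R'=0\) follows by taking adjoints.

In the irreducible case we use \(L_z\ker R'\subset\ker R\) and \(L_{z'}\operatorname{ran}R'\subset\operatorname{ran}R\). If \(R'\) were neither zero nor invertible, (ii) would give \(\dim\ker R+\operatorname{rank}R>k\). Hence \(R,R'\) are both zero or both invertible. In the second case there is a \(\gamma\) with \(\det(z-p)=\gamma^N\det(z'-p)\) for all substitutions of \(N\times N\) matrices. Theorem \ref{Alg}(a), applied to the top homogeneous part of \(p\), gives \(\gamma^N=1\) for all large \(N\). So \(\gamma=1\), and \(N=1\) gives \(z=z'\). Finally, apply the dichotomy to \(R-\lambda I\), \(R'-\lambda I\), where \(\lambda\) is an eigenvalue of \(R'\).
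\end{proof}

For a typed pencil and \(V\in\cA\) we define, with \(\Theta=\bigoplus\theta_aI\),
\begin{gather*}
\Tr V=\tr(\Theta V),\qquad\|V\|^2=\Tr V^*V,\qquad\eta(V)=\sum_\xi B_\xi\Theta VB_\xi^*,\\
\Phi(V)=\Tr\big(AV-I-\tfrac12V\eta(V)\big)-\sum_a\theta_a\log\det V_a .
\end{gather*}
The map \(\eta:\cA\to\cA\) preserves adjoints and positivity, and it is self-adjoint. The critical points of \(\Phi\) are the solutions of the Dyson equation
\begin{equation}\label{DE}A=\eta(V)+V^{-1}.\end{equation}
Let \(K=\dim\cA\), and let \(\cU\) be the unitary group of \(\cA\) with the Riemannian volume \(dV\) induced by \(\|\cdot\|\).

\begin{lemma}\label{Int} For every typed pencil,
\begin{equation}\label{IR}
\E\det L(X)=(1+O(1/n))\Big(\frac n{2\pi}\Big)^{K/2}\int_\cU e^{n\Phi(V)}\prod_a(\det V_a)^{-\nu_a}\,dV .
\end{equation}
The first factor does not depend on the coefficients. The same local branches of \(\log\det V_a\) are used in \(\Phi\) and in the product.
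\end{lemma}

\begin{proof} Write \(\partial_{\alpha s,\beta t}\) for the derivative in an entry of \(L(X)\). Since the determinant is alternating,
\(\partial_{\alpha s,\beta t}\partial_{\gamma t,\delta s}\det=-\partial_{\alpha s,\delta s}\partial_{\gamma t,\beta t}\det\). Summation gives, identically in \(A\in\cA\) and \(X\),
\begin{equation}\label{Heat}
\sum_{j,s,t}\frac{\partial^2\det L}{\partial(X_j)_{st}\,\partial\overline{(X_j)_{st}}}=-\mathcal D\det L,\qquad\mathcal D=\sum(B_j)_{\alpha\beta}(B_j^*)_{\gamma\delta}\frac{\partial^2}{\partial A_{\alpha\delta}\,\partial A_{\gamma\beta}} .
\end{equation}
Therefore \(\E\det L=e^{-\mathcal D/n}\prod_a(\det A_a)^{n_a}\). In the expansion of \(e^{\tr Z}\) into characters of \(GL_k\), the coefficient of \((\det Z)^N\) is the reciprocal hook product \(\prod_{i=0}^{k-1}i!/(N+i)!\). By Schur orthogonality, for integers \(N_a\ge0\),
\begin{equation}\label{Bos}
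\prod_a(\det A_a)^{N_a}=\frac{c(N)}{\operatorname{vol}\cU}\int_\cU e^{n\Tr AV}\prod_a(\det V_a)^{-N_a}dV,\qquad c(N)=\prod_a\prod_{i=0}^{k_a-1}\frac{(N_a+i)!}{i!\,(\theta_an)^{N_a}} .
\end{equation}
The operator \(e^{-\mathcal D/n}\) multiplies \(e^{n\Tr AV}\) by \(e^{-\frac n2\Tr V\eta(V)}\). We take \(N_a=n_a\) and use Stirling's formula together with
\(\operatorname{vol}\cU=\prod_a\big(\theta_a^{k_a^2/2}(2\pi)^{k_a(k_a+1)/2}/\prod_{i<k_a}i!\big)\).
\end{proof}

At a solution \(U\) of (\ref{DE}) we use the coordinates \(V=Ue^{iH}=U(I+E)\) and the operator
\[\cT E=E-\eta(UE)U.\]
It is symmetric for the bilinear form \(\Tr(EE')\), and it is similar to \(Z\mapsto Z-U\eta(Z)U\). A direct calculation gives
\begin{align}
\Phi(Ue^{iH})-\Phi(U)&=\tfrac12\Tr(E\cT E)+\Tr\big(E-\tfrac12E^2-iH\big)\nonumber\\
&=\tfrac12\Tr(E\cT E)+\Tr\big(\tfrac i3H^3-\tfrac14H^4\big)+O(\|H\|^5).\label{Exp}
\end{align}

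To move the relevant saddle points onto \(\cU\), we replace \(L_z\) by \(QL_zQ^*\). A \emph{frame} at \(z\) consists of an invertible \(Q\in\cA\), a matrix \(U\in\cU\), a positive definite \(W\in\cA\) with \(\|W\|=1\), and numbers \(\beta\ge0\), \(\kappa\in\mathbb R\), such that
\begin{equation}\label{Frame}
A=\eta(U)+U^*,\qquad UW=WU,\qquad\Im U=-\kappa W,\qquad\eta(W)=W-\beta uu^* .
\end{equation}
Here \(u=Q\e\) and \(\Im U=(U-U^*)/2i\). Whenever we work in a frame, \(A,B_\xi,\eta,\Phi\) refer to the pencil \(QL_zQ^*\). The frame \emph{represents} the solution \(Q^*UQ\) of the Dyson equation of \(L_z\). Taking imaginary parts shows that \(\Im z=\kappa\beta\). If \(\beta=0\), then replacing \((U,\kappa)\) by \((U^*,-\kappa)\) gives another frame.

In the next two lemmas, frames at distinct points \(z_1,\ldots,z_m\) are given. We consider the typed pencil \(\bigoplus Q_iL_{z_i}Q_i^*\), so \(\cA\) now consists of all \(mk\times mk\) matrices that preserve types. We put \(U=\bigoplus U_i\), \(W=\bigoplus W_i\) and \(\Gamma=\bigoplus\beta_iu_iu_i^*\). The following inequality takes the place of \cite[Lemma 2.2]{N}.

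\begin{lemma}\label{Ineq} The map \(\eta\) is a contraction for \(\|\cdot\|\), and for all \(V\in\cU\)
\begin{equation}\label{Key}\Re\Phi(V)\le\Re\Phi(U)-\tfrac14\|A-\eta(V)-V^*\|^2 .\end{equation}
For \(V=U(I+E)\) the last norm equals \(\|E^*+\eta(UE)U\|\).
\end{lemma}

\begin{proof} Since \(\eta(W)\le W\), the map \(\eta\) preserves the order interval \([-W,W]\). So its powers are bounded, and being self-adjoint it is a contraction. Put \(Z=V-U\). Then \(A-\eta(V)-V^*=-Z^*-\eta(Z)\), which gives the last assertion. By unitarity \(2\Re\Tr U^*Z=-\|Z\|^2\), so that
\[\Re\Phi(V)-\Re\Phi(U)=-\tfrac12\|Z\|^2-\tfrac12\Re\Tr Z\eta(Z).\]
On the other hand,
\[\|Z^*+\eta(Z)\|^2=\|Z\|^2+\|\eta(Z)\|^2+2\Re\Tr Z\eta(Z)\le2\|Z\|^2+2\Re\Tr Z\eta(Z).\qedhere\]
\end{proof}

\begin{lemma}\label{Rigid} Suppose that \(z_i-p\) is irreducible whenever \(\beta_i=0\).
\begin{enumerate}
\item[(i)] On \(\cU\), the function \(\Re\Phi\) is maximal exactly at the matrices \(\bigoplus V_i\), where \(V_i=U_i\) if \(\beta_i>0\) and \(V_i\in\{U_i,U_i^*\}\) if \(\beta_i=0\).
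\item[(ii)] The solutions \(Z\in\cA\) of \(Z=U\eta(Z)U\) are the linear combinations of those \(W_i\) for which \(\beta_i=\kappa_i=0\).
\end{enumerate}
\end{lemma}

\begin{proof} First let \(Z,Z'\in\cA\) satisfy \(\eta(Z)=Z'\) and \(\eta(Z')=Z\). Put \(R=W^{-1}Z\) and \(R'=W^{-1}Z'\). Expanding the Hilbert-Schmidt norms, we find
\begin{align*}
&\sum_\xi\big\|(\Theta W)^{1/2}(RB_\xi-B_\xi R')(\Theta W)^{1/2}\big\|_{\mathrm{HS}}^2\\
&\quad=\Tr(WR\,\eta(W)R^*)+\Tr(\eta(W)R'WR'^*)-2\Re\Tr(\eta(WR)WR'^*)\\
&\quad=\Tr(WRWR^*)-\Tr(WR'WR'^*)-\Tr(WR\Gamma R^*)-\Tr(\Gamma R'WR'^*).
\end{align*}
We add the same identity with \(R\) and \(R'\) interchanged. The first two terms on the right cancel and the others are nonpositive, so all terms vanish. This gives
\begin{equation}\label{Tw}RB_\xi=B_\xi R',\qquad R'B_\xi=B_\xi R,\qquad R\Gamma=\Gamma R'=0.\end{equation}
In particular \(R\,\eta(C)=\eta(R'C)\) and \(\eta(C)R'=\eta(CR)\) for all \(C\in\cA\).

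Now let \(V\in\cU\) solve (\ref{DE}) and let \(Z=U\eta(Z)V\). Then \(Z'=\eta(Z)\) has the same norm as \(Z\). Since \(\eta\) is a self-adjoint contraction, \(\eta(Z')=Z\). So (\ref{Tw}) holds, and also \(R=UR'V\). Consequently
\[RA=\eta(R'V)+RV^*=\eta(U^*R)+UR'=(\eta(U^*)+U)R'=A^*R'.\]
The blocks \(\hat R=Q_i^{-1}R_{il}Q_l\) and \(\hat R'=Q_i^*R'_{il}(Q_l^*)^{-1}\) thus satisfy \(\hat RL_{z_l}=L_{\bar z_i}\hat R'\). Moreover \(\hat R\e=0\) if \(\beta_l>0\), and \(\e^*\hat R'=0\) if \(\beta_i>0\). If \(\beta_i=\beta_l=0\), both points are real. Lemma \ref{Lin}(iii) now gives \(R=R'=\bigoplus\lambda_iI\), with \(\lambda_i=0\) whenever \(\beta_i>0\).

For (ii) take \(V=U\). Then \(R=UR'U\) says that \(\lambda_i=0\) or \(U_i^2=I\), and the latter means \(\kappa_i=0\). The converse is clear from (\ref{Frame}).

For (i) let \(V\) be a maximum. By (\ref{Key}) it solves (\ref{DE}), so \(Z=V-U\) satisfies \(Z=U\eta(Z)V\). Hence \(V=\bigoplus V_i\) with \(V_i=U_i+\lambda_iW_i\), and \(R=UR'V\) gives \(\lambda_i=0\) or \(V_i=U_i^*\). Conversely, each matrix listed in (i) comes from frames, so it is a maximum by Lemma \ref{Ineq}.
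\end{proof}

Next we examine a single frame with \(\beta=\kappa=0\), at a point \(x\) for which \(x-p\) is irreducible. Here \(U=U^*\), and the kernel of \(\cT\) is spanned by the Hermitian matrix \(H_0=UW\). By symmetry, \(\cT\) is a bijection of \(\cA_0=\{y:\Tr H_0y=0\}\). We put
\[\omega=u^*Wu>0,\qquad\sigma=\Tr UW^3,\qquad\psi=\tfrac12\Tr\big(W^2\cT^{-1}(W^2)\big)-\tfrac14\Tr W^4,\]
where \(\psi\) is defined only if \(\sigma=0\), that is, if \(W^2\in\cA_0\).

\begin{lemma}\label{Deg} In this situation the following holds.
\begin{enumerate}
\item[(i)] There is a \(c>0\) such that, for small real \(t\) and small Hermitian \(y\in\cA_0\),
\[\Re\Phi(Ue^{i(tH_0+y)})\le\Re\Phi(U)-c(t^2+\|y\|)^2 .\]
\item[(ii)] Near \((x,U)\), the solutions \((z,V)\) of the Dyson equation of \(QL_zQ^*\) form an analytic curve \(V=U+sW+O(s^2)\). The matrix \(V\) is Hermitian exactly for real \(s\), and then \(z\) is real. We have \(\omega(z-x)=\sigma s^2+O(s^3)\). If \(\sigma=0\), then \(\omega(z-x)=4\psi s^3+O(s^4)\) and \(\psi>0\).
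\end{enumerate}
\end{lemma}

\begin{proof} (i) Put \(\rho=t^2+\|y\|\) and \(E_2=iy-\frac12t^2W^2\). Then \(E=itH_0+E_2+O(\rho^{3/2})\) and
\[E^*+\eta(UE)U=E_2^*+\eta(UE_2)U+O(\rho^{3/2}).\]
By (\ref{Key}) and homogeneity, it suffices to show that the main term vanishes only for \((t,y)=0\). Suppose that it vanishes. If \(t=0\), then \(\cT y=0\), so \(y=0\). Otherwise we may take \(t=1\). Then \(\eta\) interchanges \(Z=UE_2\) and \(Z'=-Z^*\), so (\ref{Tw}) applies. The identity \(E_2+E_2^*=-W^2\) reads \(UR-R'U=-W\), and conjugation by \(U\) gives \(RU-UR'=-W\). Therefore
\[RA-AR'=\eta(R'U-UR)+RU-UR'=\eta(W)-W=0.\]
By Lemma \ref{Lin}(iii), \(R=R'\) is scalar. This contradicts \(UR-R'U=-W\).

(ii) With \(V=U(I+E)\), where now \(E=sH_0+y\) and \(y\in\cA_0\), the equation becomes
\[(z-x)uu^*U+\cT y=E^2-E^3+\cdots .\]
The left side is an invertible linear function of \((z-x,y)\), because \(\Tr(H_0uu^*U)=\omega\). So \(z-x\) and \(y\) are analytic functions of \(s\) of order \(O(s^2)\). The symmetry \((z,V)\mapsto(\bar z,V^*)\) conjugates \(s=\Tr W(V-U)\), which proves the statements on real \(s\). Pairing with \(H_0\) gives
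\[\omega(z-x)=\sigma s^2+2s\Tr W^2y-s^3\Tr W^4+O(s^4).\]
If \(\sigma=0\), then \(y=s^2\cT^{-1}(W^2)+O(s^3)\). So the cubic coefficient is \(4\psi\), and \(\psi\) is real.

To find its sign we return to the coordinates of (i). By (\ref{Exp}),
\begin{gather}
\Phi(Ue^{i(tH_0+y)})-\Phi(U)=\tfrac i3\sigma t^3+\Phi_4(t,y)+O(\rho^{5/2}),\label{Exp4}\\
\Phi_4(t,y)=\tfrac12\Tr(E_2\cT E_2)+t^2\Tr W^2E_2+\tfrac14t^4\Tr W^4,\nonumber
\end{gather}
and (i) implies \(\Re\Phi_4\le-c\rho^2\). If \(\sigma=0\), completing the square in the integral over Hermitian \(y\in\cA_0\) gives
\begin{equation}\label{Gauss}\int e^{\Phi_4(t,y)}dy=(2\pi)^{(K-1)/2}\det(\cT|_{\cA_0})^{-1/2}e^{-\psi t^4}.\end{equation}
The left side is \(O(e^{-ct^4})\), so \(\psi>0\).
\end{proof}

It remains to construct frames. Take a Hilbert space whose orthonormal basis consists of all paths, including an empty path \(1_a\) for each type. For a letter \(\xi\) from \(b\) to \(a\), let \(l_\xi\) multiply paths ending at \(b\) by \(\xi\) on the left and annihilate the others. Put \(\mathsf c_\xi=\sqrt{\theta_a}\,l_\xi+\sqrt{\theta_b}\,l_{\xi^*}^*\). These operators are the standard model for the limit of our matrices (see \cite{Sh}, \cite{BG}): for a closed path \(f\) at \(a\) we have \(n_a^{-1}\E\tr f(X)\to\langle1_a,f(\mathsf c)1_a\rangle\), and \(\sum\theta_a\langle1_a,\cdot\,1_a\rangle\) is a faithful trace. Hence \(p(\mathsf c)\), acting on paths that end at \(0\), has spectrum \(S\) and spectral measure \(\mu\) at \(1_0\).

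For \(z\notin S\), let \(M(z)\in\cA\) be the compression of \(L_z(\mathsf c)^{-1}\) to \(\bigoplus\C^{k_a}\otimes1_a\). We also put
\[G(z)=\int\frac{d\mu(t)}{z-t}=\e^*M(z)\e,\qquad g(z)=\int\log(z-t)\,d\mu(t).\]
For determinant formulae related to (\ref{Pot}) below, see \cite{Ka}.

\begin{lemma}\label{Out} For \(z\notin S\), the matrix \(M=M(z)\) is represented by a frame with \(\beta>0\). For \(\Im z>0\),
\begin{equation}\label{Pot}g(z)=\tfrac12\Tr M\eta(M)-\sum_a\theta_a\log\det(J_aM_a).\end{equation}
The branches are those for which, as \(z\to\infty\), the logarithm is \(-\log z+o(1)\) if \(a=0\) and \(o(1)\) otherwise.
\end{lemma}

\begin{proof} The operator \(L_z(\mathsf c)\) preserves the starting point of a path. If the empty paths are removed, it splits according to the first step \(\xi\) into copies of its restriction to the paths that start at the end of \(\xi\). The Schur complement formula therefore gives \(M^{-1}=A_z-\eta(M)\).

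Let \(W_0\) be the compression of \(v|z-p|^{-2}v^*\), evaluated at \(\mathsf c\). If \(h\ne0\) is a combination of paths ending at \(a\), then \(h(\mathsf c)^*1_a\ne0\), as its longest paths show. Since the \(v_\alpha\) are independent, \(W_0>0\). By (\ref{Inv}) we have \(\Im M=-(\Im z)W_0\). The imaginary part of the Dyson equation then gives
\[\eta(W_0)+\e\e^*=M^{-1}W_0(M^*)^{-1},\]
first for nonreal \(z\) and then by continuity for all \(z\notin S\). The matrix \(N=W_0^{-1/2}MW_0^{-1/2}\) has scalar imaginary part, so it is normal. With \(\beta=\||N|^{-1}\|^{-1}\), a frame is given by
\[Q=|N|^{1/2}W_0^{1/2},\qquad U=N|N|^{-1},\qquad W=\beta|N|^{-1},\qquad\kappa=\Im z/\beta .\]

Up to a constant, the right side of (\ref{Pot}) is the critical value \(\Phi(M)\) for \(L_z\). Its derivative is therefore \(\e^*M\e=g'(z)\). By Lemma \ref{Lin}(i), \(M=(0\oplus M')+O(1/z)\) with \(M'J'\) unipotent, and \(zG(z)\to1\). Hence \(\Tr M\eta(M)=\Tr(A_zM-I)\to0\), while \(z\det(J_0M_0)\) and the other determinants tend to \(1\). This fixes the constant.
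\end{proof}

\begin{lemma}\label{Bd} Let \(x\in S\) be regular. Then \(M(z)\) has a limit \(M(x)\) as \(z\to x\) in the upper half-plane, and \(M(x)\) is represented by a frame with \(\beta=0\) and \(\kappa\ge0\).
\begin{enumerate}
\item[(i)] If \(\kappa>0\), then \(M\) continues analytically across \(x\), and \(x\) is a bulk point.
\item[(ii)] There are only finitely many \(x\) with \(\kappa=0\). Such a point is a boundary point of \(S\) (an \emph{edge}) if \(\sigma\ne0\), and an interior point (a \emph{cusp}) if \(\sigma=0\).
\end{enumerate}
If all \(\theta_a=1\), then every regular point strictly between \(\min S\) and \(\max S\) is a bulk point.
\end{lemma}

\begin{proof} We first show that the frames of Lemma \ref{Out} stay bounded as \(z\to x\). In each frame \(\eta\) is a contraction and \(A=\eta(U)+U^*\), so the coefficients of \(QL_zQ^*\) are bounded. The first term in (\ref{Pot}) equals \(\frac12\Tr U\eta(U)\) in the frame, and \(\Re g\) is bounded above. Thus \(\sum\theta_a\log|\det Q_a|\) is bounded below. It follows that \(|\det Q|\ge c>0\). This is immediate if all \(\theta_a=1\). Otherwise \(A_x\) is invertible, and the bound on \(QA_zQ^*\) bounds each \(|\det Q_a|\) from above, hence also from below.

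Let \(q_1\ge\ldots\ge q_k\) be the singular values of \(Q\), and let \(\cV_i\) be the span of the first \(i\) right singular vectors. For every coefficient \(C\) of \(L_z\) and unit vectors \(f\in\cV_{k-i}\), \(f'\in\cV_i\), we have \(f^*Cf'=O(1/(q_iq_{k-i}))\). If \(q_iq_{k-i}\) were unbounded for some \(0<i<k\), a limit of the \(\cV_i\) would contradict the indecomposability of \(L_x\). So these products are bounded, and hence so is \(q_1\cdots q_{k-1}\). This bounds \(q_k\) from below, and then \(q_1\) from above. For \(k=1\) the upper bound holds because some \(B_\xi\ne0\).

Along a sequence \(z\to x\) the frames therefore converge. The limit satisfies (\ref{Frame}) with \(Q\) invertible, \(W\ge0\) and \(\|W\|=1\). Since \(\eta(W)\le W\), the range of \(W\) is invariant under all \(B_\xi\). It is also invariant under \(\Theta,U,U^*\), and so under \(A\). Indecomposability gives \(W>0\), so the limit is a frame.

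If \((\beta,\kappa)\ne(0,0)\), Lemma \ref{Rigid}(ii) and the implicit function theorem give a locally unique analytic solution of the Dyson equation through \(Q^*UQ\). It agrees with \(M\) in an upper half-disc, because the set where they agree is nonempty, open and closed. If \(\beta>0\), then \(\kappa=0\), and by uniqueness this solution is Hermitian for real \(z\). That would mean \(x\notin S\). So \(\beta=0\), and for \(\kappa>0\) the density at \(x\) is \(\kappa u^*Wu/\pi>0\). This proves (i).

If \(\beta=\kappa=0\), then \(Q^*UQ\) is an isolated solution at \(x\) by Lemma \ref{Deg}(ii). The cluster set of \(M(z)\) is connected and consists of solutions, so it is this single point. Hence \(M(z)\) lies on the curve of that lemma, and \(G(z)=G(x)+\omega s+O(s^2)\). If \(\sigma\ne0\), both values of \(s\) are real when \(\sigma(z-x)>0\), so \(\mu\) has no mass on that side of \(x\). If \(\sigma=0\), a nearby real \(z\notin S\) would have real \(s\) and thus \(G'(z)>0\), which is impossible. In both cases \(x\) is a branch point of \(G\). There are finitely many of these, since \(M(z)\) is a nondegenerate solution of a polynomial system and is therefore algebraic.

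Finally let all \(\theta_a=1\). If \(x\notin S\) or \(\kappa=0\), then \(M(x)\) is Hermitian, and (\ref{Pot}) shows that \(e^{g(x+i0)}\) is real. As \(\Im g(x+i0)=\pi\mu((x,\infty))\), this is impossible strictly between \(\min S\) and \(\max S\).
\end{proof}

\section{Main Results}

In the following definitions \(\eta\) and \(\cA\) belong to \(L_z\). For \(M,M'\in\cA\) let \(\Delta(M,M')\) be the determinant of the map \(Z\mapsto Z-M\eta(Z)M'\) on \(\cA\). By \(\Delta(M,M)^{1/2}\) we mean the product of the principal square roots of the eigenvalues of this map. We put
\[\Omega_n(M)=e^{\frac n2\Tr M\eta(M)}\prod_a\det(J_aM_a)^{-n_a},\qquad\Psi_n(M)=\Omega_n(M)\,\Delta(M,M)^{-1/2}.\]
By (\ref{Pot}), in the upper half-plane and at bulk points we have \(\Psi_n(M(z))=e^{ng(z)}D(z)\), where
\begin{equation}\label{DefD}D(z)=\Delta(M(z),M(z))^{-1/2}\prod_a\det(J_aM_a(z))^{-\nu_a}.\end{equation}
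Near a bulk point, \(M_+\) denotes the continuation of \(M\) from above, and \(M_-(z)=M_+(\bar z)^*\).

\begin{theorem}[Asymptotics of Plancherel-Rotach type]\label{PRA} Let \(p\) be admissible.
\begin{enumerate}
\item[(i)] Formula (\ref{PR}) holds uniformly on compact sets of bulk points. If \(p\) is not composite, all but finitely many points of \(S\) are bulk points.
\item[(ii)] Uniformly on compact subsets of \(\C\setminus S\) we have \(P_n(z)=\Psi_n(M(z))(1+O(1/n))\).
\item[(iii)] Take \(m\) distinct points, each of which is a bulk point or lies outside \(S\). Uniformly for \(z_1,\ldots,z_m\) in complex neighborhoods of these points,
\begin{equation}\label{Multi}
\E\prod_{i=1}^m\det(z_i-p(X))=\sum\frac{\prod_i\Psi_n(M^{(i)})}{\prod_{i<l}\Delta(M^{(i)},M^{(l)})}\,(1+O(1/n)).
\end{equation}
The sum runs over the choices \(M^{(i)}=M_\pm(z_i)\) at the bulk points, while \(M^{(i)}=M(z_i)\) at the other points.
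\end{enumerate}
\end{theorem}

\begin{proof} We start with (iii). Choose frames at the given points by Lemmas \ref{Out} and \ref{Bd}. Keeping the \(Q_i\) fixed, we apply (\ref{IR}) to \(\bigoplus Q_iL_{z_i}Q_i^*\). At the given points, Lemma \ref{Rigid}(i) shows that the maxima of \(\Re\Phi\) correspond exactly to the terms of (\ref{Multi}).

Let \(U\) be one of these maxima. It comes from frames with \((\beta_i,\kappa_i)\ne(0,0)\), so \(\cT\) is invertible by Lemma \ref{Rigid}(ii). By (\ref{Exp}) the Hessian of \(\Phi(Ue^{iH})\) is \(-\cT\). The second order terms in (\ref{Key}) give
\[\Re\Tr(H\cT H)\ge\tfrac12\|\cT H\|^2\quad\text{for Hermitian }H.\]
So the real part of the Hessian is negative definite, and Theorem \ref{MSP} applies near \(U\). If the \(z_i\) are close enough to the given points, the part of \(\cU\) away from the maxima contributes exponentially less than each saddle point.

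By local uniqueness, the displaced saddle point is \(\bigoplus(Q_i^*)^{-1}M^{(i)}Q_i^{-1}\). We divide by the factors \(|\det(Q_i)_a|^{2n_a}\) and by the constants in (\ref{Det}). The value of the integrand at the saddle point then becomes \(\prod\Omega_n(M^{(i)})\). Since the volume form is translation invariant, the remaining factor is \((\det\cT)^{-1/2}\), formed at the displaced point.

On the block \((i,l)\), the operator \(\cT\) is similar to \(Z\mapsto Z-M^{(i)}\eta(Z)M^{(l)}\). The transpose of this map for the form \(\Tr(ZZ')\) is \(Z\mapsto Z-\eta(M^{(l)}ZM^{(i)})\), so the blocks \((i,l)\) and \((l,i)\) have the same eigenvalues. Together they contribute \(\Delta(M^{(i)},M^{(l)})^{-1}\), and the block \((i,i)\) contributes \(\Delta(M^{(i)},M^{(i)})^{-1/2}\). This proves (\ref{Multi}).

The case \(m=1\) and a covering argument give (ii). They also give (\ref{PR}), because at a bulk point the two terms are \(e^{ng(x+i0)}D(x)\) and its complex conjugate, and
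\[g(x+i0)=\int\log|x-t|\,d\mu(t)+i\pi\mu((x,\infty)).\]
The last statement of (i) follows from Theorem \ref{Alg}(c) and Lemma \ref{Bd}.
\end{proof}

\begin{remark}\label{Fail} Exceptional points do occur. Take square matrices and \(p=\sx_1^*(\sx_2+\sx_2^*)\sx_1\). For even \(n\),
\[|P_n(0)|=\frac{n!}{n^n}\,(n-1)!!\,\Big(\frac2n\Big)^{n/2}\sim2\sqrt{\pi n}\,(2e^{-3})^{n/2}.\]
The multiplicativity of the Fuglede-Kadison determinant gives \(\int\log|t|\,d\mu(t)=\frac12\log(2e^{-3})\). So no finite value of \(D(0)\) makes (\ref{PR}) true.
\end{remark}

A composite polynomial has no regular points, but it is covered by (\ref{Multi}).

\begin{theorem}[Composite polynomials]\label{Comp} Every admissible \(p\) has the form \(f(q)\), where \(q\) is admissible and not composite and \(f(t)=\gamma t^m+\cdots\) is a real polynomial. For all but finitely many \(z\in\C\), the roots \(z_1,\ldots,z_m\) of \(f(t)=z\) satisfy the hypothesis of Theorem \ref{PRA}(iii) for \(q\). For these \(z\), the value \(P_n(z)\) is \(((-1)^{m+1}\gamma)^n\) times the right side of (\ref{Multi}), formed for \(q\).
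\end{theorem}

\begin{proof} Let \(\C[q]\), with \(q(0)=0\), be the centralizer of \(p\). Then \(p=f(q)\) and \(q\) is not composite. As \(q^*\) generates the same algebra, it is a multiple of \(q\). So we may assume that \(q=q^*\), and then \(f\) is real.

Order the words by length and then lexicographically, and let \(\sw\) be the largest word of \(q\). Since \(\sw^m\) occurs in \(p\), the word \(\sw\) is a path from \(0\) to \(0\). Let \(q_0\) be the part of \(q\) formed by such paths. If \(q-q_0\) had a largest word \(\sw'\), then the largest of the words \(\sw^i\sw'\sw^{m-1-i}\) would occur in \(p-f(q_0)\). This is impossible, as it is not a path from \(0\) to \(0\). So \(q\) is admissible. The rest follows from Theorem \ref{PRA} and \(z-p=(-1)^{m+1}\gamma\prod(z_i-q)\).
\end{proof}

We come to the regular points of \(S\) that are not bulk points.

\begin{theorem}[Edges and cusps]\label{Edge} Let \(x\) be an edge or a cusp, with \(\omega,\sigma,\psi,\cT\) as in Lemma \ref{Deg}, and put \(C_n=\Omega_n(M(x))\det(\cT|_{\cA_0})^{-1/2}\), with the root taken as in Theorem \ref{MSP}. The following holds locally uniformly in \(\zeta\in\C\). At an edge, for \(z=x+\sigma^{1/3}\omega^{-1}n^{-2/3}\zeta\) with the real cube root,
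\[P_n(z)=C_ne^{nG(x)(z-x)}\sqrt{2\pi}\,|\sigma|^{-1/3}n^{1/6}\{\Ai(\zeta)+o(1)\}.\]
At a cusp, for \(z=x+(4\psi)^{1/4}\omega^{-1}n^{-3/4}\zeta\),
\[P_n(z)=C_ne^{nG(x)(z-x)}\frac1{\sqrt{2\pi}}\Big(\frac n{4\psi}\Big)^{1/4}\Big\{\int_{\mathbb R}e^{-t^4/4+i\zeta t}dt+o(1)\Big\}.\]
\end{theorem}

\begin{proof} We apply (\ref{IR}) to \(QL_zQ^*\), using the frame at \(x\). The phase is \(\Phi(V)+(z-x)u^*Vu\), where \(\Phi\) belongs to \(x\). By Lemma \ref{Rigid}(i) only a small neighborhood of \(U\) matters. There we write \(V=Ue^{i(tH_0+y)}\) and \(\phi(t,y)=\Phi(V)-\Phi(U)\). Then
\[u^*Vu=G(x)+i\omega t+O(|t|^2+\|y\|).\]

At a cusp we scale \(t\) by \(n^{-1/4}\) and \(y\) by \(n^{-1/2}\). Lemma \ref{Deg}(i) gives an integrable majorant, and the limit follows from (\ref{Exp4}) and (\ref{Gauss}).

At an edge we first replace \(t\) by \(t+i\delta\), where \(\delta=n^{-1/3}\operatorname{sgn}\sigma\). The connecting segments contribute an exponentially small amount. Since \(H_0\) lies in the kernel of the Hessian,
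\[\partial_t\phi=i\sigma t^2+O(|t|\|y\|+\|y\|^2+|t|^3).\]
We integrate from \(t\) to \(t+i\delta\) and use Lemma \ref{Deg}(i). For small real \(t\), small Hermitian \(y\) and large \(n\), this gives
\begin{align*}
\Re\phi(t+i\delta,y)&\le-c\|y\|^2-\sigma\delta t^2+C|\delta|\big((|t|+|\delta|)\|y\|+\|y\|^2+|t|^3+\delta^2\big)\\
&\le-c'\|y\|^2-c'n^{-1/3}t^2+C'/n .
\end{align*}
This is an integrable majorant after scaling \(t\) by \(n^{-1/3}\) and \(y\) by \(n^{-1/2}\). On this scale (\ref{Exp4}) reads \(n\phi=\frac i3n\sigma t^3-\frac n2\Tr(y\cT y)+o(1)\). The integral in \(y\) is Gaussian, and the integral in \(t\) is \(2\pi|n\sigma|^{-1/3}\Ai(\zeta)\).
\end{proof}

For a product of independent factors, \(P_n\) depends only on the means and variances of the entries. In general the fourth moment enters, as it does for products of characteristic polynomials of Wigner matrices \cite{GK}. We write \(e_2(Z)=\frac12((\tr Z)^2-\tr Z^2)\).

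\begin{theorem}[Non-Gaussian entries]\label{Univ} Let the entries of the matrices \(\sqrt nX_j\) be independent copies of a variable \(\chi\) with finite moments, \(\E\chi=\E\chi^2=0\) and \(\E|\chi|^2=1\). Put
\[\Xi(V)=\exp\Big\{(\E|\chi|^4-2)\sum_{j=1}^d\theta_{a_j}\theta_{b_j}\,e_2(B_jVB_j^*V)\Big\}.\]
Then Theorems \ref{PRA}, \ref{Comp} and \ref{Edge} hold with errors \(o(1)\) and the following changes. Each term of (\ref{Multi}) is multiplied by \(\Xi(\bigoplus M^{(i)})\), formed for the direct sum of the pencils. Accordingly, in the one-point formulae \(\Psi_n\), \(D\) and \(C_n\) are multiplied by \(\Xi(M)\).
\end{theorem}

\begin{proof} The value of \(\Xi\) at a saddle point is unchanged on passing to a frame. So it suffices to prove (\ref{IR}) with an additional factor \(\Xi_n(V)\) in the integrand that is holomorphic for invertible \(V\), is independent of \(A\), and converges locally uniformly to \(\Xi\).

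Call the pairs \((a,s)\), \(1\le s\le n_a\), sites. We regard each matrix entry as an edge, possibly a loop, between the sites of its row and column. Define numbers \(\gamma_{ii'}\) by the formal series
\[e^{-\tau\tau'}\E e^{\tau\chi+\tau'\bar\chi}=1+\sum_{i+i'\ge3}\gamma_{ii'}\tau^i\tau'^{\,i'},\qquad\text{so that}\quad4\gamma_{22}=\E|\chi|^4-2 .\]
Comparing with the Gaussian expectation entry by entry and using (\ref{Heat}), we obtain
\begin{equation}\label{Graph}
\E\det L=e^{-\mathcal D/n}\sum_\cG\Big(\prod_\cG\gamma_{ii'}n^{-(i+i')/2}\Big)\,\partial_\cG\det L\big|_{X=0}.
\end{equation}
Here \(\cG\) runs over sets of edges, each labeled by a pair \(i,i'\le k\) of order \(i+i'\ge3\). The operator \(\partial_\cG\) differentiates \(i\) times in the corresponding entry and \(i'\) times in its conjugate.

Suppose that \(\cG\) meets \(l_a\) sites of type \(a\). The derivative is a combination of minors of \(L(0)\), which is block diagonal with one block for each site. So it equals \(F_\cG(A)\prod(\det A_a)^{n_a-l_a}\), where \(F_\cG\) is a polynomial of degree at most \(k\sum l_a\) whose coefficients have absolute sum at most \(C^{|\cG|}\). It vanishes unless equally many rows and columns are deleted at each site. In particular, each site must meet an even number of non-loop edges of odd order, and an isolated non-loop edge of order four must have the label \((2,2)\).

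Now use (\ref{Bos}) with \(N_a=n_a-l_a\). The measure \(dV\) is a constant multiple of \(\prod(\det V_a)^{-k_a}\bigwedge dV_{\alpha\beta}\). By Stokes' theorem, multiplication by an entry \(A_{\beta\alpha}\) of type \(a\) acts on the factor \(f(V)\) that accompanies \(e^{n\Tr AV}\) as
\[f\mapsto-(\theta_an)^{-1}(\det V_a)^{k_a}\frac{\partial}{\partial V_{\alpha\beta}}\big((\det V_a)^{-k_a}f\big).\]
Let \(f\) be \(\prod(\det V_a)^{-N_a}\) times a monomial of degree \(b\) in the entries of \(V^{-1}\). Its image is \(\frac{N_a+k_a}{\theta_an}(V^{-1})_{\beta\alpha}f\) plus at most \(b\) terms of the same kind with coefficient \((\theta_an)^{-1}\). As \(b\le k\sum l_a=O(n)\), each step increases the sum of the coefficients by a bounded factor. The constant \(c(N)\) changes by a factor of at most \(C^{|\cG|}\), because \(N!/(N-l)!\ge(N/e)^l\). Hence the derivative in (\ref{Graph}) corresponds to a factor \(f_\cG(V)\) in (\ref{IR}) such that, locally uniformly,
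\[|f_\cG(V)|\le C^{|\cG|},\qquad f_\cG(V)=F_\cG(V^{-1})\prod_a(\det V_a)^{l_a}+o(1)\quad\text{for bounded }|\cG| .\]

We define \(\Xi_n\) as the sum of the \(f_\cG\) with the weights in (\ref{Graph}). Its majorant is a product of three sums. The loops give at most \((1+Cn^{-3/2})^{Cn}=1+o(1)\). A set of \(b\) non-loop edges of odd order splits into closed trails, so there are at most \((Cn)^b\) such sets, and these edges give at most \(\sum_b(Cn^{-1/2})^b=1+o(1)\). The sets of \(b\) non-loop edges of even order give at most \(C^b/b!\). By dominated convergence, only sets of pairwise disjoint non-loop edges with label \((2,2)\) survive in the limit. Such an edge of \(X_j\) contributes to \(F_\cG\) the factor
\[4\det A_{a_j}\det A_{b_j}\,e_2(B_jA^{-1}B_j^*A^{-1}).\]
Since \(X_j\) has \(n_{a_j}n_{b_j}\) entries, summation gives \(\Xi_n\to\Xi\).
\end{proof}

From now on the entries are Gaussian again. We apply Theorem \ref{PRA} to the zeros.

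\begin{theorem}[Zeros in the bulk]\label{Zeros} Every compact interval of bulk points has a complex neighborhood in which, for large \(n\), all zeros of \(P_n\) are real and simple. Each of them lies within \(O(n^{-2})\) of a zero of the cosine in (\ref{PR}), and each zero of the cosine in the interval is matched in this way by exactly one zero of \(P_n\).
\end{theorem}

\begin{proof} Let \(\vartheta_n\) be the analytic continuation of the argument of the cosine. Then \(-\vartheta_n'/(\pi n)\) converges to the continuation of the density of \(\mu\). So \(\vartheta_n/n\) is univalent in a fixed thin neighborhood of the interval, with derivative bounded away from zero. By Theorem \ref{PRA}(iii), \(P_n\) is there a zero-free analytic function times
\[e^{i\vartheta_n}(1+O(1/n))+e^{-i\vartheta_n}(1+O(1/n)).\]
So every zero lies in one of the sets \(|\vartheta_n-(j+\frac12)\pi|<C/n\). For large \(C\), Rouch\'e's theorem gives exactly one zero in each set. This zero is real because the set is symmetric about the real axis.
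\end{proof}

Finally we evaluate \(D\) for products. Let \(Y=\xi_r\cdots\xi_1\) be a path starting at \(0\) with \(\xi_{j+1}\ne\xi_j^*\) for all \(j\). Split the pairs \(i<j\) with \(\xi_i=\xi_j\) into maximal runs \((i,j),(i+1,j+1),\ldots\). Likewise, split the pairs \(i<j\) with \(\xi_i=\xi_j^*\) into maximal runs \((i,j),(i+1,j-1),\ldots\). Let \(m_\ell\) be the total number of runs that consist of \(\ell\) pairs. Let \(\nu\) be the sum of the \(\nu_a\) over the end points of \(\xi_1,\ldots,\xi_r\). The Fuss-Catalan law is known for powers \cite{AGT} and for words without adjoints \cite{DP}. The repetitions are not visible in that law, but they do appear in the amplitude and in the phase.

\begin{theorem}[Products with repeated factors]\label{Words} Let all \(\theta_a=1\) and let \(p=Y^*Y\) with \(Y\) as above. In the coordinates (\ref{Coord}), formula (\ref{PRW}) holds locally uniformly in \(\varphi\), where, with principal branches,
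\[D_Y=w^{-r/2-\nu}(r+1-rw)^{-1/2}\prod_{\ell\ge1}\big(w^\ell(\ell+1-\ell w)\big)^{-m_\ell}.\]
\end{theorem}

\begin{proof} If \(p\) were composite, comparing largest words would show that it is a proper power of a word. Read cyclically, \(Y^*Y\) has exactly two places where a letter stands next to its adjoint. So the power would be a square and \(Y=Y^*\), which is impossible at the middle of \(Y\). By Theorem \ref{Alg}(c) and homogeneity, every \(x\ne0\) is therefore regular.

For the \(h_\alpha\) we take the words \(h_{j^-}=\xi_{j-1}\cdots\xi_1\) and \(h_{j^+}=\xi_{j+1}^*\cdots\xi_r^*Y\), \(1\le j\le r\), where \(h_{1^-}=1\). Then \(A_z\) is block diagonal for the groups
\[\{1^-\},\quad\{1^+,2^-\},\quad\ldots,\quad\{(r-1)^+,r^-\},\quad\{r^+\},\]
with first block \(z\), last block \(1\), and \(\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\) in between. Give \(j^-\) the label \(\xi_j\) and \(j^+\) the label \(\xi_j^*\), and let a bar interchange \(j^-\) and \(j^+\). Then \(\eta\) sends the matrix unit \((\alpha,\alpha')\) to the unit \((\bar\alpha,\bar\alpha')\) if the two labels agree, and to zero otherwise.

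Two indices in one group have different labels. So \(\eta\) maps matrices that are block diagonal for the groups to diagonal matrices. Replace \(B_\xi\) by \(tB_\xi\) for a moment. For large \(z\) the matrix \(M\) is analytic in \(|t|\le1\), and \(M=A_z^{-1}(I+t^2\eta(M)M)\) shows inductively that its Taylor coefficients are block diagonal. Hence \(M(z)\) is block diagonal for all \(z\notin S\).

We put \(w=zG(z)\) and solve the Dyson equation block by block. All off-diagonal entries within the groups equal \(w\), and
\[M_{j^-j^-}=w^j/z,\qquad M_{j^+j^+}=w^{r+1-j},\qquad w^{r+1}=z(w-1).\]
The last equation identifies \(\mu\) as the Fuss-Catalan distribution of order \(r\). The boundary values of \(zG(z)\) are then the number \(w\) in (\ref{Coord}) and its conjugate (see the proof of \cite[Theorem 3.2]{N}). By Lemma \ref{Bd}, all \(x\) in (\ref{Coord}) are bulk points. We have \(\Tr M\eta(M)=2r(w-1)\), and on the groups \(JM\) has the determinants \(w/z,w,\ldots,w\). Thus
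\[\Omega_n(M)=e^{nr(w-1)}(w-1)^{-n}w^{-\nu}.\]

To compute \(\Delta(M,M)\) we may compress to the span of the matrix units with equal labels. On this span \(\eta\) is an involution. The compression \(\mathcal C\) of \(Z\mapsto MZM\) couples a unit only to itself and to the unit in which both indices are replaced by their group partners. So the span splits into chains of \(2\ell\) units. There is one chain with \(\ell=r\) on the diagonal, and each run gives two mutually transposed chains. On a chain, \(\eta-\mathcal C\) is tridiagonal with off-diagonal entries \(1,-w^2,1,\ldots,-w^2,1\) and diagonal entries \(-a_1,-b_1,\ldots,-a_\ell,-b_\ell\), where
\[a_tb_t=(w-1)^2,\qquad b_{t-1}=w^2b_t .\]
Let \(d_t\) be its leading principal minors, and put \(\Delta_t=(-1)^td_{2t}\) and \(\varepsilon_t=(-1)^tb_td_{2t-1}\). The chain contributes the factor \(\Delta_\ell\). The three-term recurrence for the minors reads
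\[\Delta_t=\Delta_{t-1}-\varepsilon_t,\qquad\varepsilon_t=(w-1)^2\Delta_{t-1}+w^2\varepsilon_{t-1},\qquad\Delta_0=1,\quad\varepsilon_0=0.\]
Hence \(\Delta_1=w(2-w)\) and \(\Delta_t=2w\Delta_{t-1}-w^2\Delta_{t-2}\), so that \(\Delta_\ell=w^\ell(\ell+1-\ell w)\). This gives \(\Delta(M,M)=\Delta_r\prod\Delta_\ell^{2m_\ell}\), and (\ref{DefD}) takes the stated form. The branches are principal because \(zG(z)\) is nonreal for nonreal \(z\), and \(\Delta(M,M)^{1/2}>0\) for large real \(z\). Formula (\ref{PRW}) now follows from Theorem \ref{PRA} and \(w-1=\frac{\sin\varphi}{\sin r\varphi}e^{i(r+1)\varphi}\).
\end{proof}

\begin{remark} For independent factors of sizes \((n+\nu_j)\times(n+\nu_{j-1})\) all \(m_\ell\) vanish, and
\[n^{rn}P_n(x)=(-1)^n\prod_{j=1}^r(n+\nu_j)!\;F_n(n^rx),\qquad F_n(x)=\sum_{i=0}^n\binom ni\frac{(-x)^i}{(i+\nu_1)!\cdots(i+\nu_r)!}.\]
By Stirling's formula, (\ref{PRW}) is then \cite[Theorem 3.1]{N} with \(O(1/n)\) in place of \(o(1)\). For \(Y=X^r\) we have \(m_1=\cdots=m_{r-1}=1\), which gives the expression in the introduction.
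\end{remark}

\end{document}
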